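\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{construction}[proposition]{Construction}

\renewcommand{\phi}{\varphi}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Gph}{\mathbf{Gph}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ob}{ob}

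\begin{document}

\title{Free generalized multicategories over monads without rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Linton, the algebras for any monad $T$ on $\mathbf{Set}$ form a cocomplete category. We show that this does not extend to Burroni's $T$-categories. There is a weakly cartesian monad $T$ on $\mathbf{Set}$ for which the category of $T$-categories lacks coequalizers, and for which a $T$-graph with one object and two arrows generates no free $T$-category. In the other direction, we prove an existence theorem which makes no assumption of rank. It shows that $T$-categories are cocomplete, and monadic over $T$-graphs, when $T$ is the ultrafilter, filter, powerset or up-set monad, or a continuation monad. The same conclusion holds for every cartesian monad on $\mathbf{Set}$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
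\tableofcontents

\section{Introduction}

Burroni \cite{Burroni} associated to each monad $T$ a notion of \emph{$T$-category}, in which the target of an arrow is a single object but its source is a ``$T$-combination'' of objects. These structures are also known as generalized multicategories \cite{Leinster,CS}, and those with one object as $T$-operads. In this paper $T$ is always a monad on $\Set$, and $\Cat_T$ is the category of small $T$-categories.

The examples fall into two families. The first is algebraic: the identity monad gives categories, and the free monoid monad gives multicategories. The second is topological. For the ultrafilter monad $\beta$, Barr's theorem \cite{Barr} identifies topological spaces with those $\beta$-categories in which an arrow is determined by its source and target. The filter, powerset and up-set monads have a similar role in monoidal topology \cite{CT,HST}. The monads of the second family have no rank: there is no $\alpha$ for which they preserve $\alpha$-filtered colimits.

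The category $\Cat_T$ is complete for every $T$ \cite{Burroni,TY}. For colimits and free objects, the existence theorems known to us all need a rank. Leinster constructs free $T$-categories when $T$ is cartesian and preserves colimits of nested sequences \cite[Theorem~6.5.2 and Appendix~D]{Leinster}. The strongest result is that of Fujii and Lack \cite[Theorem~2.11 and Remark~2.13]{FL}: for any monad with rank on a locally presentable category, the $T$-categories form a locally presentable category, monadic over $T$-graphs.

Over $\Set$ one might expect the rank to be unnecessary. Indeed $\Cat_T$ has two familiar full subcategories which are cocomplete for every $T$. One consists of the $T$-algebras, by Linton's theorem \cite{Linton}. The other consists of the relational $T$-algebras, which are topological over $\Set$ \cite{Barr,HST}. Is $\Cat_T$ itself always cocomplete, and do free $T$-categories always exist? As far as we know, neither question had been answered even for $\beta$. We show that both answers are negative in general, even for weakly cartesian monads, and positive for each of the topological examples above.

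In Section~\ref{sect:bounded} we recall the definitions, and reduce the existence of free $T$-categories and of colimits to a bound on the size of generated subcategories. A counting argument provides such a bound for every cartesian monad (Corollary~\ref{cor:cartesian}).

That argument cannot apply to $\beta$, which increases the cardinality of every infinite set. In Section~\ref{sect:affine} we obtain a bound in a different way, from the action of the affine operations of $T$ on the arrows of a $T$-category. We deduce in Theorem~\ref{thm:classical} that $\Cat_T$ is cocomplete and monadic over $T$-graphs for the ultrafilter, filter, powerset, up-set and continuation monads.

Section~\ref{sect:tools} contains two general constructions, one of $T$-operads and one of monads. In Section~\ref{sect:counter} we use them to build a weakly cartesian monad $T$ from integer-weighted ultrafilters, together with $T$-operads in which two elements generate arbitrarily large suboperads. Our main result, Theorem~\ref{thm:main}, follows: for this $T$ there is no free $T$-category on a certain finite $T$-graph, two suboperads of the terminal $T$-operad have no coproduct, and $\Cat_T$ lacks coequalizers.

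The closest precedents for these size questions concern tensor products of monads. Tensors with the powerset and continuation monads always exist \cite{GS}, whereas general tensors need not \cite{BGLS}. As in \cite{BGLS}, and in the theorem of Gaifman and Hales on complete Boolean algebras \cite{Gaifman,Hales}, we rule out a free object by exhibiting models of unbounded size on a fixed set of generators.

\section{$T$-categories and bounded generation}\label{sect:bounded}

In this section $T=(T,\mu,\eta)$ is an arbitrary monad on $\Set$. We assume the axiom of choice, so $T$ preserves surjections, as well as injections with nonempty domain.

\begin{notation}
We write $f_*$ for $Tf$. Let $t\in TI$. For a family $(y_i)_{i\in I}$ in a set $Y$, we write $t\ang{y_i}\in TY$ for the image of $t$ under $(i\mapsto y_i)_*$. For a family $(\nu_i)_{i\in I}$ in $TY$, we write $t[\nu_i]=\mu(t\ang{\nu_i})\in TY$ for the result of substituting the $\nu_i$ into $t$.
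\end{notation}

\begin{definition}[{\cite[I.1]{Burroni}}]
A \emph{$T$-graph} $X$ consists of a set $X_0$ of objects, a set $X_1$ of arrows, and source and target functions $\sigma\colon X_1\to TX_0$ and $\tau\colon X_1\to X_0$. A pair $(f,\nu)\in X_1\times TX_1$ is \emph{composable} if $\sigma f=\tau_*\nu$.

A \emph{$T$-category} is a $T$-graph with an arrow $e_x$ for each object $x$ and an arrow $f\circ\nu$ for each composable pair, subject to the following axioms:
\begin{itemize}
\item[(C1)] $\sigma e_x=\eta x$, $\ \tau e_x=x$, $\ \sigma(f\circ\nu)=\mu(\sigma_*\nu)$, and $\tau(f\circ\nu)=\tau f$;
\item[(C2)] $e_{\tau f}\circ\eta f=f=f\circ e_*(\sigma f)$;
\item[(C3)] if $t\in TI$, and $(g_i,\nu_i)_{i\in I}$ are composable pairs with $t\ang{\tau g_i}=\sigma f$, then
\[ f\circ t\ang{g_i\circ\nu_i}=\bigl(f\circ t\ang{g_i}\bigr)\circ t[\nu_i]. \]
\end{itemize}
A \emph{$T$-operad} is a $T$-category with $X_0=1$.

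A morphism of $T$-graphs is a pair of functions commuting with sources and targets, and a \emph{$T$-functor} is one which also preserves identities and composites. We write $U\colon\Cat_T\to\Gph_T$ for the forgetful functor.
\end{definition}

\begin{example}
Let $X$ be a $\beta$-operad. Since $\beta1=1$, all pairs are composable. By (C2) and (C3), the function $e\circ(-)\colon\beta X_1\to X_1$ is a $\beta$-algebra, that is, a compact Hausdorff topology. By (C3) again, the product $fg=f\circ\eta g$ is jointly continuous, and $f\circ\nu$ is the product of $f$ with the limit of $\nu$. In this way $\beta$-operads are the same as compact Hausdorff monoids.
\end{example}

We need three standard constructions; see \cite[I.3]{Burroni} or \cite[Section~4]{TY}.

\begin{construction}\label{const:basic}
(1) The limit of a diagram $(X^j)$ of $T$-graphs has $L_0=\lim_jX^j_0$ as its set of objects. An arrow is an element $a\in TL_0$, its source, together with a compatible family of arrows $f_j$ such that $\sigma f_j=(\pi_j)_*a$. For a diagram of $T$-categories, this is a limit in $\Cat_T$ under componentwise composition. Thus $\Cat_T$ is complete and $U$ is continuous. Colimits in $\Gph_T$ are computed separately on objects and on arrows.

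(2) Let $X$ be a $T$-category and $h\colon Y\to X_0$ a function. The $T$-category $h^*X$ has object set $Y$. Its arrows are the triples $(a,f,y)\in TY\times X_1\times Y$ with $h_*a=\sigma f$ and $hy=\tau f$, composed as in $X$. A morphism of $T$-graphs from a $T$-category to $h^*X$ is a $T$-functor as soon as its composite with the projection $h^*X\to X$ is one.

(3) The $T$-graph with objects $Y$ and arrows $TY\times Y$ has a unique $T$-category structure. This gives right adjoints to both functors $\ob\colon\Cat_T\to\Set$ and $\ob\colon\Gph_T\to\Set$. Consequently $\ob$ preserves any colimits which exist in $\Cat_T$, and a free $T$-category on $G$, if there is one, has object set $G_0$.
\end{construction}

\begin{definition}
A set $S$ of arrows of a $T$-category is \emph{closed} if it contains the identities, and contains $f\circ\nu$ for each composable pair with $f\in S$ and $\nu\in TS$.

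The monad $T$ has \emph{bounded generation} if for each $T$-graph $G$ there is a cardinal $\lambda$ with the following property: for every $T$-category $X$ and every identity-on-objects morphism $G\to UX$, the image of $G_1$ lies in a closed set of cardinality at most $\lambda$.
\end{definition}

A set $S$ containing the identities is empty only if $X_1$ is, so we may regard $TS$ as a subset of $TX_1$. A closed set is then a $T$-category with object set $X_0$. Since $T$ preserves surjections, the image of an identity-on-objects $T$-functor is closed.

\begin{theorem}\label{thm:bounded}
The functor $U\colon\Cat_T\to\Gph_T$ has a left adjoint if and only if $T$ has bounded generation. In that case $U$ is monadic and $\Cat_T$ is cocomplete.
\end{theorem}

\begin{proof}
If $G$ generates a free $T$-category $FG$, then each identity-on-objects morphism $G\to UX$ extends to an identity-on-objects $T$-functor $FG\to X$. Its image is closed, so we may take $\lambda=|(FG)_1|$.

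Now suppose that $T$ has bounded generation. Any $h\colon G\to UX$ factors through $h_0^*X$ by an identity-on-objects morphism, and hence through a closed subset $Y$ of $h_0^*X$ with at most $\lambda$ elements. Up to isomorphism there is only a set of such $G\to UY$. Thus $U$ has a left adjoint by the general adjoint functor theorem.

Given a small diagram $(X^j)$ in $\Cat_T$, let $G$ be the colimit of the underlying $T$-graphs. A cocone with vertex $X$ gives a morphism $h\colon G\to UX$, which we factor through $Y$ as above. The induced maps $X^j\to Y$ form a cocone of $T$-functors by Construction~\ref{const:basic}(2). So the cocones also have a solution set, and the colimit exists.

For monadicity, let $X_2$ be the set of composable pairs in a $T$-graph $X$. Let $X_3$ be the set of pairs $(f,t)\in X_1\times TX_2$ satisfying the hypothesis of (C3) with $I=X_2$. Each $X_n$ is functorial in $X$, so a split coequalizer $X\rightrightarrows Y\to Z$ of $T$-graphs gives coequalizers $X_n\rightrightarrows Y_n\to Z_n$ for $n\leq3$. If the parallel pair lies in $\Cat_T$, then identities and composition descend uniquely to $Z$. The axioms and the universal property follow from the surjectivity of the maps $Y_n\to Z_n$. Hence Beck's theorem applies.
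\end{proof}

\begin{proposition}\label{prop:fixed}
If there are arbitrarily large sets $\Lambda$ with $|T\Lambda|\leq|\Lambda|$, then $T$ has bounded generation.
\end{proposition}

\begin{proof}
Given $G$, define an endofunctor of $\Set$ by $FY=G_1+G_0+Y\times TY$. For a sufficiently large $\Lambda$ as in the statement we have $F\Lambda\cong\Lambda$. An endofunctor of $\Set$ with a fixed point has an initial algebra \cite{TAKR}; call it $W$.

Given $G\to UX$ which is the identity on objects, make $X_1$ into an $F$-algebra using this morphism, the identities, and composition, sending a non-composable pair $(f,\nu)$ to $f$. The image of the homomorphism $W\to X_1$ is closed and contains the image of $G_1$. So we may take $\lambda=|W|$.
\end{proof}

Recall that a natural transformation is \emph{cartesian} if its naturality squares are pullbacks, and that $T$ is \emph{cartesian} if it preserves pullbacks and $\eta$ and $\mu$ are cartesian. Replacing pullbacks by weak pullbacks gives the notions of \emph{weakly cartesian} transformation and monad \cite{Weber,CHJ}.

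\begin{corollary}\label{cor:cartesian}
If $\mu$ is cartesian, and in particular if $T$ is cartesian, then $\Cat_T$ is cocomplete and monadic over $\Gph_T$.
\end{corollary}

\begin{proof}
Let $Y$ be infinite with $|Y|\geq|TT1|$. If $|TY|\leq|Y|$, take $\Lambda=Y$ in Proposition~\ref{prop:fixed}. Otherwise take $\Lambda=TY$, noting that $TTY\cong TT1\times_{T1}TY$ has cardinality at most $|TY|$.
\end{proof}

\section{Affine operations}\label{sect:affine}

We continue with an arbitrary monad $T$ on $\Set$. An element $t\in TI$ is \emph{affine} if its image in $T1$ is $\eta(*)$. For constant families we then have $t\ang{y}=\eta y$ and $t[\nu]=\nu$.

\subsection{An existence theorem}

\begin{definition}
We consider the following two conditions on $T$.
\begin{itemize}
\item[(A1)] \emph{Lifting.} Let $p\colon A\to Y$ be a surjection, let $\nu\in TA$, and suppose that $p_*\nu=t[a_i]$ with $t\in TI$ affine and $a_i\in TY$. Then there are a function $r\colon J\to I$, an element $t'\in TJ$, and a family $(\nu_j)_{j\in J}$ in $TA$ such that
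\[ r_*t'=t,\qquad p_*\nu_j=a_{r(j)},\qquad \nu=t'[\nu_j]. \]
\item[(A2)] \emph{Approximation.} For each nonempty set $Y$ there is an infinite cardinal $\kappa$ with the following property. For every surjection $p\colon A\to Y$, each $\nu\in TA$ has the form $t[\nu_i]$, where $t$ is affine and each $\nu_i$ is $\kappa$-small and satisfies $p_*\nu_i=p_*\nu$.
\end{itemize}
Here an element of $TA$ is \emph{$\kappa$-small} if it lies in the image of $g_*$ for some function $g\colon\kappa\to A$.
\end{definition}

\begin{theorem}\label{thm:affine}
If $T$ satisfies \emph{(A1)} and \emph{(A2)}, then it has bounded generation.
\end{theorem}

\begin{proof}
Let $G\to UX$ be the identity on objects. We may assume that $X_0=G_0$ is nonempty. Let $\kappa$ be given by (A2) for this set, and put $\lambda=(2+|G_0|+|G_1|+|T\kappa|)^\kappa$.

Let $S\subseteq X_1$ be the least set which contains the identities and the image of $G_1$, and contains $f\circ\nu$ for each composable pair with $f\in S$ and $\nu\in TS$ $\kappa$-small. It is generated from at most $\lambda$ elements by at most $\lambda$ partial operations of arity at most $\kappa$. Since $\lambda^\kappa=\lambda$, we have $|S|\leq\lambda$. Note that $\tau\colon S\to X_0$ is surjective. Put
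\[ H=\{\,e_x\circ\omega \mid x\in X_0,\ \omega\in TS,\ \tau_*\omega=\eta x\,\}. \]
Then $S\subseteq H$ by (C2), and $|H|\leq|G_0|\cdot|T\lambda|$. It suffices to show that $H$ is closed, which we do in three steps.

\emph{Step 1: if $(f,\nu)$ is composable with $\nu\in TH$, then $f\circ\nu=f\circ\nu'$ for some $\nu'\in TS$.} For each $h\in H$ choose $\omega_h\in TS$ with $h=e_{\tau h}\circ\omega_h$. Since $\nu\ang{e_{\tau h}}=e_*(\sigma f)$, axioms (C3) and (C2) give
\[ f\circ\nu=f\circ\nu\ang{e_{\tau h}\circ\omega_h}
=\bigl(f\circ\nu\ang{e_{\tau h}}\bigr)\circ\nu[\omega_h]=f\circ\nu[\omega_h]. \]
In particular, $e_x\circ\nu\in H$ whenever it is defined and $\nu\in TH$.

\emph{Step 2: if $(f,\nu)$ is composable with $f\in S$ and $\nu\in TS$, then $f\circ\nu\in H$.} Apply (A2) to $\tau\colon S\to X_0$, and write $\nu=t[\nu_i]$. Each $f\circ\nu_i$ is defined and lies in $S$. As $t$ is affine, we have $f=e_{\tau f}\circ t\ang{f}$, and so
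\[ f\circ\nu=\bigl(e_{\tau f}\circ t\ang{f}\bigr)\circ t[\nu_i]=e_{\tau f}\circ t\ang{f\circ\nu_i}\in H. \]

\emph{Step 3: if $(h,\nu)$ is composable with $h\in H$ and $\nu\in TH$, then $h\circ\nu\in H$.} By Step~1 we may assume that $\nu\in TS$. Write $h=e_x\circ\omega$ with $\omega\in TS$. Then $\omega$ is affine, because $\tau_*\omega=\eta x$, and $\tau_*\nu=\sigma h=\omega[\sigma f]$, where $f$ ranges over $S$. By (A1) there are $t'\in TJ$ and composable pairs $(f_j,\nu_j)\in S\times TS$ with $t'\ang{f_j}=\omega$ and $t'[\nu_j]=\nu$. Hence
\[ h\circ\nu=\bigl(e_x\circ t'\ang{f_j}\bigr)\circ t'[\nu_j]=e_x\circ t'\ang{f_j\circ\nu_j}. \]
Each $f_j\circ\nu_j$ lies in $H$ by Step~2, so the right-hand side lies in $H$ by Step~1.
\end{proof}

\subsection{The classical monads}

\begin{proposition}\label{prop:powerset}
The powerset monad satisfies \emph{(A1)} and \emph{(A2)}.
\end{proposition}

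\begin{proof}
The affine elements are the nonempty subsets, and substitution is union. For (A1), take $J=t'=t$ and $\nu_i=\nu\cap p^{-1}(a_i)$. For (A2), take $\kappa=|Y|+\aleph_0$. The subsets of $\nu$ which $p$ maps bijectively onto $p(\nu)$ form a nonempty family with union $\nu$.
\end{proof}

For a nonempty set $V$, the \emph{continuation monad} sends $A$ to $V^{V^A}$, with
\[ (\eta y)(h)=h(y),\qquad (f_*\nu)(h)=\nu(hf),\qquad t[\nu_i](h)=t\bigl(i\mapsto\nu_i(h)\bigr). \]
When $V=2$, its elements are sets of subsets of $A$. The \emph{up-set}, \emph{filter} and \emph{ultrafilter} monads are the submonads consisting respectively of the upward closed sets, the filters (including the improper one), and the ultrafilters.

\begin{proposition}\label{prop:A2}
The continuation, up-set, filter and ultrafilter monads satisfy \emph{(A2)}.
\end{proposition}

\begin{proof}
Take $\kappa=|Y|+|V|+\aleph_0$, and let $I$ be the set of finite subsets of $V^A$. For $E\in I$, call two elements of $A$ equivalent if they have the same image under $p$ and under every $h\in E$. There are at most $\kappa$ classes. Let $r_E\colon A\to A$ send each element to a chosen representative of its class, and put $\nu_E=(r_E)_*\nu$. Then $\nu_E$ is $\kappa$-small, $p_*\nu_E=p_*\nu$, and $\nu_E(h)=\nu(h)$ for all $h\in E$.

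Choose an ultrafilter on $I$ containing each of the sets $\{E\mid h\in E\}$. Let $t\colon V^I\to V$ send each function which is constant on a member of the ultrafilter to that constant value, and define it arbitrarily on other functions. Then $t$ is affine and $t[\nu_E]=\nu$. When $V=2$, the element $t$ is the ultrafilter itself, and so belongs to all three submonads.
\end{proof}

\begin{proposition}\label{prop:A1}
The continuation, up-set, filter and ultrafilter monads satisfy \emph{(A1)}.
\end{proposition}

\begin{proof}
Let $p$, $\nu$, $t$ and $(a_i)$ be as in (A1). In the first two cases we take $J=I$ and $t'=t$.

\emph{Continuation monads.} Put $\nu_i(h)=a_i(k)$ if $h=kp$ for a (necessarily unique) $k\colon Y\to V$, and $\nu_i(h)=\nu(h)$ otherwise. Then $p_*\nu_i=a_i$. In the first case $t[\nu_i](h)=t[a_i](k)=\nu(h)$, and in the second $t[\nu_i](h)=\nu(h)$ because $t$ is affine.

\emph{The up-set monad.} For $B\subseteq A$, put $\forall B=\{y\mid p^{-1}(y)\subseteq B\}\subseteq p(B)$. Define the up-set
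\[ \nu_i=\{B\mid \forall B\in a_i\}\cup\{B\in\nu\mid p(B)\in a_i\}. \]
For $B=p^{-1}(C)$ we have $\forall B=p(B)=C$, so $p_*\nu_i=a_i$. If $B\in\nu$, then $\{i\mid B\in\nu_i\}=\{i\mid p(B)\in a_i\}$, which lies in $t$ because $p(B)\in p_*\nu$. If $B\notin\nu$, then $\{i\mid B\in\nu_i\}=\{i\mid\forall B\in a_i\}$, which does not lie in $t$ because $\forall B\notin p_*\nu$. Thus $t[\nu_i]=\nu$.

\emph{The filter monad.} Let $J=\{(i,B)\in I\times\nu\mid p(B)\in a_i\}$, and let $r$ be the first projection. Let $\nu_{(i,B)}$ be generated by the sets $B\cap p^{-1}(C)$ with $C\in a_i$. Its image under $p$ is generated by the sets $p(B)\cap C$, and so is $a_i$. Let $t'$ be generated by the filter base of sets
\[ J(E,B_0)=\{(i,B)\in J\mid i\in E,\ B\subseteq B_0\}\qquad(E\in t,\ B_0\in\nu). \]
The image of $J(E,B_0)$ under $r$ is $E'=E\cap\{i\mid p(B_0)\in a_i\}$, which lies in $t$. Hence $r_*t'=t$.

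Each $B_0\in\nu$ belongs to $\nu_j$ for all $j\in J(I,B_0)$, so $\nu\subseteq t'[\nu_j]$. Conversely, suppose that $Z\in\nu_j$ for all $j\in J(E,B_0)$, and put $C=\{y\mid B_0\cap p^{-1}(y)\subseteq Z\}$. Taking $j=(i,B_0)$ shows that $C\in a_i$ for every $i\in E'$. Therefore $C\in p_*\nu$, and $Z$ contains the member $B_0\cap p^{-1}(C)$ of $\nu$.

\emph{The ultrafilter monad.} Carry out the previous construction. The filters $t'$ and $\nu_j$ are proper, since their images are, so we may enlarge them to ultrafilters. In each of the three required equations one side then contains the other, and both sides are ultrafilters.
\end{proof}

Combining these propositions with Theorems~\ref{thm:bounded} and~\ref{thm:affine}, we obtain:

\begin{theorem}\label{thm:classical}
Let $T$ be the ultrafilter, filter, powerset or up-set monad, or a continuation monad. Then every $T$-graph generates a free $T$-category, and $\Cat_T$ is cocomplete and monadic over $\Gph_T$.
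\end{theorem}

\section{Constructing operads and monads}\label{sect:tools}

\subsection{Operads from cartesian monad morphisms}

Let $\rho\colon R\to T$ be a morphism of monads on $\Set$. It is cartesian just when the function
\[ (!_*,\rho)\colon RY\to R1\times_{T1}TY \]
is bijective for every $Y$. We then write $\lceil f,\nu\rceil\in RY$ for the element corresponding to $(f,\nu)$. For cartesian $T$ the following is well known \cite{Kelly}, \cite[Section~6.2]{Leinster}; we check that it needs no hypothesis on $T$.

\begin{proposition}\label{prop:club}
If $\rho\colon R\to T$ is a cartesian monad morphism, then $R1$ is the set of arrows of a $T$-operad, with $\sigma=\rho_1$, $e=\eta(*)$, and $f\circ\nu=\mu\lceil f,\nu\rceil$. A morphism of such monads over $T$ induces a $T$-functor.
\end{proposition}

\begin{proof}
Axiom (C1) holds because $\rho$ is a monad morphism. Axiom (C2) follows from the unit laws of $R$, since $\lceil e,\eta f\rceil=\eta f$ and $\lceil f,e_*(\sigma f)\rceil=(R\eta)f$.

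For (C3), put $r=\lceil f,t\rceil\in RI$ and $r_i=\lceil g_i,\nu_i\rceil\in RR1$. By naturality, $f\circ t\ang{y_i}=r[y_i]$ for every family $(y_i)$ in $R1$. The element $r[r_i]\in RR1$ has image $r[g_i]$ under $!_*$ and image $t[\nu_i]$ under $\rho$. Therefore
\[ \bigl(f\circ t\ang{g_i}\bigr)\circ t[\nu_i]=\mu(r[r_i])=r[\mu r_i]=f\circ t\ang{g_i\circ\nu_i}. \]
Finally, a monad morphism over $T$ preserves $\eta$, $\mu$ and $\lceil-,-\rceil$.
\end{proof}

\subsection{Monads from bracket systems}

\begin{definition}
A \emph{bracket system} consists of endofunctors $P$ and $Q$ of $\Set$ which preserve finite coproducts, together with natural transformations
\[ PP\to P,\qquad QQ\to Q,\qquad QP\to P+Q, \]
all denoted by $m$, satisfying the following \emph{coherence condition}. On each of $PPP$, $QQQ$, $QPP$ and $QQP$, the map to $P+Q$ obtained by applying $m$ twice is the same whether one begins with the outer pair or the inner pair.

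A \emph{morphism} of bracket systems is a pair of natural transformations commuting with $m$.
\end{definition}

Note that there is no map out of $PQ$. The next result amounts to a distributive law \cite{Beck} between the monads $1+Q$ and $1+P$, but it is quickest to prove it by rewriting.

\begin{proposition}\label{prop:bracket}
For a bracket system $(P,Q,m)$, the functor $T=1+P+Q+PQ$ is a monad. Its unit is the first injection, and its multiplication applies $m$ repeatedly until this is no longer possible. A morphism of bracket systems induces a morphism of monads.
\end{proposition}

\begin{proof}
We identify a word in the letters $P,Q$ with the corresponding composite functor. Since $P$ and $Q$ preserve finite coproducts, each $T^n$ is a finite sum of words. Fix a set $Y$, and consider the disjoint union of the sets $WY$ over all words $W$. If $FG$ is one of $PP$, $QQ$, $QP$, then $m$ induces a function
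\[ W FG\, W'Y\longrightarrow WPW'Y+WQW'Y. \]
Call the application of such a function to an element a \emph{step}.

Each step shortens the word. Steps at disjoint positions commute, by naturality. Two steps at overlapping positions involve one of the four words in the coherence condition, so they lead to a common result after one more step each. By Newman's lemma \cite{Newman}, every element has a unique normal form. The irreducible words are $1$, $P$, $Q$ and $PQ$, so the normal forms are the elements of $TY$.

Define $\mu\colon TTY\to TY$ by taking normal forms. By always reducing the leftmost reducible pair, we can write $\mu$ as a finite composite of transformations between finite sums of words, each acting on each summand by an identity or by a step. Hence $\mu$ is natural, and both $T\mu$ and $\mu T$ act on any element by a sequence of steps. Uniqueness of normal forms now gives associativity. The unit laws and the last assertion are immediate.
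\end{proof}

\section{A weakly cartesian counterexample}\label{sect:counter}

\subsection{The monad}

\begin{notation}
Let $w$ be an ultrafilter on a set $Z$. A property holds for \emph{$w$-almost all} $z$ if the set of $z$ satisfying it belongs to $w$. For a function $g$ from $Z$ to a compact Hausdorff space, $\lim_wg(z)$ is the limit of $g_*w$. Such limits commute with continuous functions of finitely many variables, and a limit along $t[\nu_i]$ is the iterated limit $\lim_t\lim_{\nu_i}$.
\end{notation}

Put $DY=\beta(\bbz\times Y)$, and call the integer coordinate the \emph{weight}. Since $\beta$ preserves finite coproducts, we have $D=P+Q$, where
\[ PY=\beta(\bbz_{\leq0}\times Y),\qquad QY=\beta(\bbz_{>0}\times Y), \]
and these functors again preserve finite coproducts.

An element $w\in DDY$ is an ultrafilter on pairs $(a,v)$, where $v$ is an ultrafilter on pairs $(b,y)$. Define $|w|\in DY$ by declaring that $Z\in|w|$ if, for $w$-almost all $(a,v)$ and for $v$-almost all $(b,y)$, we have $(a+b,y)\in Z$. This operation $DD\to D$ is natural and associative. It restricts to transformations $PP\to P$, $QQ\to Q$ and $QP\to P+Q$, which therefore form a bracket system. For the rest of the paper,
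\[ T=1+P+Q+PQ \]
is the monad given by Proposition~\ref{prop:bracket}.

\begin{proposition}\label{prop:weakly}
The monad $T$ is weakly cartesian, and its unit is cartesian.
\end{proposition}

\begin{proof}
We use the standard facts that $\beta$ preserves weak pullbacks and that its multiplication is weakly cartesian \cite{CHJ,HST}. By the first, every finite sum of words in $P$ and $Q$ preserves weak pullbacks. The unit of $T$ is a coproduct injection, and so is cartesian.

Consider the transformation $\bbz\times D\to D$ which sends $(a,v)$ to the result of adding $a$ to the weights in $v$. It is invertible on each summand $\{a\}\times D$, hence cartesian. The operation $DD\to D$ is obtained by applying $\beta$ to it and then the multiplication of $\beta$, so is weakly cartesian. The same is then true of its restrictions $m$. Weakly cartesian transformations are closed under composition, copairing, and whiskering by functors which preserve weak pullbacks. The multiplication of $T$ is built in this way from $m$ and coproduct injections.
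\end{proof}

\begin{remark}
The following picture is not used in the proofs, but explains the formulas below. Read weight $1$ as an opening bracket and weight $-1$ as a closing bracket. Each opening bracket will carry an ordinal label, which exceeds every label occurring infinitely often, in the limit, among the bracket pairs directly inside it. Nesting thus produces larger and larger labels. To make sense of ``in the limit'', one must know which ultrafilter choices were made after the bracket was opened. The summand $PQ$ records this for the first unmatched opening bracket, and that turns out to be enough.
\end{remark}

\subsection{Labels and profiles}

Fix an infinite cardinal $\kappa$. Let $L$ be the set of ordinals $\ell$ with $1\leq\ell\leq\kappa$, with the order topology. It is a compact Hausdorff monoid under the maximum operation $\vee$, with unit $1$. Let $N$ be the set of order-reversing functions $\kappa\to\bbn\cup\{\infty\}$, with the topology of pointwise convergence. It is a compact Hausdorff commutative monoid under pointwise addition.

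Let $\chi\colon L\to N$ send $\ell$ to the characteristic function of $\{\alpha\mid\alpha<\ell\}$. This is continuous, since each set $\{\ell\mid\ell>\alpha\}$ is both open and closed. For $n\in N$, the set $\{\alpha\mid n(\alpha)=\infty\}$ is an ordinal $\iota(n)\leq\kappa$, and we put $\phi(n)=\min(\iota(n)+1,\kappa)\in L$. The function $\phi$ is not continuous, but it satisfies
\begin{equation}\label{eq:phi}
\phi(0)=1,\qquad\phi(n+n')=\phi(n)\vee\phi(n'),\qquad\phi(\chi(\ell))=1.
\end{equation}

\begin{notation}
For $n\in N$, let $n\delta\in N^\bbz$ have value $n$ at $0$ and value $0$ elsewhere. For $s\in N^\bbz$, let $s^-$ agree with $s$ at all $h\leq0$ and vanish at all $h>0$. For $\ell\in L$ and $s\in N^\bbz$, put
\[ \ell*s=\ell\vee\phi(s(1))\in L,\qquad \cl(\ell,s)=\chi(\ell*s)\delta+s^-\in N^\bbz. \]
\end{notation}

\begin{construction}
Let $\hQ Y=L\times QY$. Let $\hP Y$ be the set of pairs $(c,u)\in N^\bbz\times PY$ such that, for each $h\in\bbz$,
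\begin{equation}\label{eq:support}
c(h)\neq0\ \Longrightarrow\ a\leq h\leq0\ \text{ for $u$-almost all $(a,y)$.}
\end{equation}
This condition involves $u$ only through its image in $P1$. Thus $\hP$ and $\hQ$ are functors which preserve finite coproducts. We call the first component of an element its \emph{decoration}; more specifically, it is a \emph{profile} for $\hP$ and a \emph{label} for $\hQ$.

For $F,G\in\{P,Q\}$, an element of $\widehat F\widehat GY$ is a pair $(\gamma,w)$, where $w$ is an ultrafilter on triples $(a,\gamma',v)$ with $(\gamma',v)\in\widehat GY$. We define $|w|\in DY$ as before, ignoring $\gamma'$. If $G=P$, we also define $s_w\in N^\bbz$ by
\[ s_w(h)=\lim\nolimits_w\gamma'(h-a). \]
If $s_w(h)\neq0$, then $\gamma'(h-a)\neq0$ for $w$-almost all triples. So \eqref{eq:support} gives
\begin{equation}\label{eq:support2}
s_w(h)\neq0\ \Longrightarrow\ a+b\leq h\leq a\ \text{ for $w$-almost all $(a,\gamma',v)$ and $v$-almost all $(b,y)$.}
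\end{equation}
Now define $m$ as follows:
\begin{align*}
\text{on }\hP\hP Y&: & m(c,w)&=(c+s_w,\,|w|)\in\hP Y;\\
\text{on }\hQ\hQ Y&: & m(\ell,w)&=(\ell,\,|w|)\in\hQ Y;\\
\text{on }\hQ\hP Y&: & m(\ell,w)&=
\begin{cases}
(\ell*s_w,\,|w|)\in\hQ Y&\text{if }|w|\in QY,\\
(\cl(\ell,s_w),\,|w|)\in\hP Y&\text{if }|w|\in PY.
\end{cases}
\end{align*}
The two new profiles satisfy \eqref{eq:support}. For the terms $s_w$ and $s_w^-$ this follows from \eqref{eq:support2}; for the term $c$ it holds because $a+b\leq a$; and for the term concentrated at $0$ it holds because $|w|\in PY$. These maps are clearly natural in $Y$.
\end{construction}

\begin{proposition}\label{prop:decorated}
$(\hP,\hQ,m)$ is a bracket system, and forgetting decorations is a morphism from it to $(P,Q,m)$.
\end{proposition}

\begin{proof}
Only the coherence condition needs proof. It holds for $(P,Q,m)$, so the two results lie in the same summand and have the same underlying ultrafilter. It remains to compare their decorations.

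An element of $\widehat F\widehat G\widehat HY$ is a pair $(\gamma_1,w)$. Here $w$ is an ultrafilter on triples $(a,\gamma_2,v)$, each $v$ is an ultrafilter on triples $(b,\gamma_3,u)$, and each $u$ is an ultrafilter on pairs $(d,y)$. We say ``almost always'' to quantify over $w$, $v$ and $u$, in that order. Put
\[ s_2(h)=\lim\nolimits_w\gamma_2(h-a)\ \text{ if }G=P,\qquad
s_3(h)=\lim\nolimits_w\lim\nolimits_v\gamma_3(h-a-b)\ \text{ if }H=P. \]
If we begin with the outer pair, then the function $s$ used in the second application of $m$ is $s_3$. By \eqref{eq:support2},
\begin{align}
s_2(h)\neq0&\ \Longrightarrow\ a+b\leq h\ \text{ almost always},\label{eq:s2}\\
s_3(h)\neq0&\ \Longrightarrow\ a+b+d\leq h\leq a+b\ \text{ almost always}.\label{eq:s3}
\end{align}

\emph{Case 1: $PPP$.} Both decorations are $\gamma_1+s_2+s_3$, by continuity of addition.

\emph{Case 2: $QQQ$.} Both decorations are $\gamma_1$.

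\emph{Case 3: $QPP$.} Beginning with the inner pair gives $\gamma_1*(s_2+s_3)$ or $\cl(\gamma_1,s_2+s_3)$, according to the summand in which the result lies.

Suppose that $a+b>0$ almost always. Beginning with the outer pair gives, respectively, $(\gamma_1*s_2)*s_3$ or $\cl(\gamma_1*s_2,s_3)$. These agree with the previous values, by \eqref{eq:phi} and because $s_2^-=0$ by \eqref{eq:s2}.

Suppose instead that $a+b\leq0$ almost always. Then the result lies in $\hP Y$, and beginning with the outer pair gives $\cl(\gamma_1,s_2)+s_3$. By \eqref{eq:s3} we have $s_3=s_3^-$, and in particular $s_3(1)=0$. So this equals $\cl(\gamma_1,s_2+s_3)$.

\emph{Case 4: $QQP$.} Beginning with the outer pair gives $\gamma_1*s_3$ or $\cl(\gamma_1,s_3)$.

Suppose that $b+d>0$ almost always. Then the result lies in $\hQ Y$, and beginning with the inner pair gives $\gamma_1$. Since $a+b+d\geq2$ almost always, \eqref{eq:s3} shows that $s_3(1)=0$. Hence $\gamma_1*s_3=\gamma_1$.

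Suppose instead that $b+d\leq0$ almost always. Beginning with the inner pair gives $\gamma_1*s'$ or $\cl(\gamma_1,s')$, where
\[ s'(h)=\lim\nolimits_w\cl(\gamma_2,s_v)(h-a). \]
Only the values with $h\leq1$ are used. For these we have $h-a\leq0$, since $a\geq1$, and therefore
\[ s'(h)=s_3(h)+\lim\nolimits_w\bigl(\chi(\gamma_2*s_v)\delta\bigr)(h-a). \]
The last term vanishes unless $h=1$ and $a=1$ almost always. In that case it lies in the image of $\chi$, by continuity of $\chi$. Thus $(s')^-=s_3^-$, and $\phi(s'(1))=\phi(s_3(1))$ by \eqref{eq:phi}. So the decorations agree.
\end{proof}

\subsection{Taking limits of labels}

By Propositions~\ref{prop:bracket} and~\ref{prop:decorated}, we have a monad $R=1+\hP+\hQ+\hP\hQ$ and a monad morphism $\rho\colon R\to T$. This morphism is not cartesian, because an element of $\hP\hQ Y$ involves a whole ultrafilter of labels. We correct this by keeping only their limit.

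Let $z=(c,w)\in\hP\hQ Y$, where $w$ is an ultrafilter on triples $(a,\ell,v)$. Its \emph{profile} is $c(z)=c$, and its \emph{label} is $\ell(z)=\lim_w\ell$. Note that $\rho(z)$ is the image of $w$ under $(a,\ell,v)\mapsto(a,v)$. We also write $c(z)$ for the profile of $z\in\hP Y$.

For $z,z'\in RY$, write $z\sim z'$ if $\rho(z)=\rho(z')$ and the two elements have the same profile and the same label, whenever these are defined. On the first three summands of $RY$ this relation is equality.

\begin{proposition}\label{prop:quotient}
The sets $\overline RY=RY/{\sim}$ form a quotient monad of $R$, and the induced monad morphism $\overline R\to T$ is cartesian.
\end{proposition}

\begin{proof}
We must show that the class of $r[z_i]$, for $r\in RI$ and $z_i\in RY$, depends only on the classes of $r$ and of the $z_i$. This is clear for its image under $\rho$, and hence for the summand in which it lies. So we need only consider its profile and label.

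Partition $I$ according to the summand containing $z_i$. Since $R$ and $T$ preserve finite coproducts, $r$ comes from just one part, which is determined by $\rho(r)$. We may therefore assume, whenever convenient, that all the $z_i$ lie in the same summand.

\emph{Dependence on the $z_i$.} An element of $\hP\hQ I$ is obtained by substituting elements of $\hQ I$ into an element of $\hP J$, with $J=\hQ I$. By associativity of substitution, it therefore suffices to treat $r=(\gamma,w)$ in $\hP I$ or $\hQ I$. There is nothing to prove unless the $z_i$ lie in $\hP\hQ Y$. Here $w$ is an ultrafilter on pairs $(a,i)$. Put
\[ s(h)=\lim\nolimits_wc(z_i)(h-a),\qquad \ell'=\lim\nolimits_w\ell(z_i). \]
If $r\in\hP I$, then $r[z_i]$ has profile $\gamma+s$ and label $\ell'$. If $r\in\hQ I$, then either $r[z_i]$ lies in $\hQ Y$ and has label $\gamma*s$, or it lies in $\hP\hQ Y$ and has profile $\cl(\gamma,s)$ and label $\ell'$. All these values depend only on the classes of the $z_i$.

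\emph{Dependence on $r$.} There is nothing to prove unless $r=(c,w)\in\hP\hQ I$. A substitution of elements of $\hP\hQ Y$ is a substitution of elements of $\hP J$ followed by one of elements of $\hQ Y$, with $J=\hQ Y$. So it suffices to treat the other three summands. If the $z_i$ lie in $Y$ or in $\hQ Y$, then $r[z_i]$ has the same profile and label as $r$.

Suppose that the $z_i$ lie in $\hP Y$. Now $w$ is an ultrafilter on triples $(a,\ell,v)$, and each $v$ is an ultrafilter on pairs $(b,i)$. Put $s_v(h)=\lim_vc(z_i)(h-b)$, and
\[ \ell'=\lim\nolimits_w(\ell*s_v)=\ell(r)\vee\lim\nolimits_w\phi(s_v(1)), \]
where the second equality uses continuity of $\vee$. If $r[z_i]$ lies in $\hP\hQ Y$, then it has profile $c$ and label $\ell'$. Otherwise it lies in $\hP Y$, and by continuity of $\chi$ and of addition its profile sends $h$ to
\[ c(h)+\lim\nolimits_w\cl(\ell,s_v)(h-a)=c(h)+\varepsilon_h\,\chi(\ell')+\lim\nolimits_ws_v^-(h-a). \]
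Here $\varepsilon_h=1$ if $a=h$ for $w$-almost all triples, and $\varepsilon_h=0$ otherwise. The numbers $\varepsilon_h$ and the limits $\lim_w\phi(s_v(1))$ and $\lim_ws_v^-(h-a)$ involve only $(a,v)$, so they are determined by $\rho(r)$. Thus the profile and label depend only on $c$, $\ell(r)$ and $\rho(r)$, as required.

Finally, every label of an element of $\hP\hQ Y$ is realized by taking $\ell$ constant, so that
\[ \overline RY\cong Y+\hP Y+(L\times QY)+(L\times\hP QY). \]
Thus an element of $\overline RY$ is an element of $TY$ together with a profile, a label, both or neither, according to the summand. The permitted data depend only on the image of the element in $T1$, and are unchanged by $!_*$. Hence $\overline RY\cong\overline R1\times_{T1}TY$.
\end{proof}

By Proposition~\ref{prop:club}, we obtain a $T$-operad $M_\kappa=\overline R1$.

\subsection{Unbounded generation}

Write $\underline a\in D1\subseteq T1$ for the principal ultrafilter at $(a,*)$. For $\ell\in L$ and $n\geq1$, consider the following arrows of $M_\kappa$:
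\[ \mathsf o_\ell=(\ell,\underline1)\in\hQ1,\qquad
\mathsf c=(0,\underline{-1})\in\hP1,\qquad
\mathsf b_{\ell,n}=(n\chi(\ell)\delta,\underline0)\in\hP1. \]

\begin{proposition}\label{prop:large}
Every closed subset $S$ of $M_\kappa$ containing $\mathsf o_1$ and $\mathsf c$ has at least $\kappa$ elements.
\end{proposition}

\begin{proof}
Suppose that $\mathsf o_\ell\in S$. Its composite with the principal ultrafilter at $(1,\mathsf c)$ is $(\cl(\ell,0),\underline0)=\mathsf b_{\ell,1}$. The composite of $\mathsf b_{\ell,n}$ with the principal ultrafilter at $(0,\mathsf b_{\ell,1})$ is $\mathsf b_{\ell,n+1}$. So $\mathsf b_{\ell,n}\in S$ for all $n\geq1$.

We prove by induction that $\mathsf o_{\lambda+1}\in S$ for every ordinal $\lambda<\kappa$. This is given for $\lambda=0$. For $\lambda>0$, the inductive hypothesis shows that $\mathsf b_{\alpha+1,n}\in S$ for all $\alpha<\lambda$ and $n\geq1$. Choose an ultrafilter on the set of such pairs $(\alpha,n)$ which contains every set
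\[ \{(\alpha,n)\mid\alpha\geq\alpha_0,\ n\geq n_0\}\qquad(\alpha_0<\lambda,\ n_0\geq1). \]
Let $\nu\in QS$ be its image under $(\alpha,n)\mapsto(1,\mathsf b_{\alpha+1,n})$. The pair $(\mathsf o_1,\nu)$ is composable, with $|\nu|=\underline1$ and
\[ s_\nu(1)=\lim n\chi(\alpha+1). \]
This element of $N$ has value $\infty$ at each ordinal less than $\lambda$, and value $0$ at all others. Hence $\phi(s_\nu(1))=\lambda+1$, and $\mathsf o_{\lambda+1}=\mathsf o_1\circ\nu\in S$.
\end{proof}

The submonads $1+P$ and $1+Q$ of $T$ are summands, so their inclusions are cartesian. They give suboperads $A=1+P1$ and $B=1+Q1$ of the terminal $T$-operad $T1$. Note that $T$, $A$ and $B$ do not depend on $\kappa$.

\begin{theorem}\label{thm:main}
For the weakly cartesian monad $T=1+P+Q+PQ$ on $\Set$:
\begin{itemize}
\item[(1)] there is no free $T$-category on the $T$-graph with one object and two arrows, of sources $\underline1$ and $\underline{-1}$;
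\item[(2)] the $T$-operads $A$ and $B$ have no coproduct in the category of $T$-operads;
\item[(3)] the category $\Cat_T$ does not have all coequalizers.
\end{itemize}
\end{theorem}

\begin{proof}
(1) A free $T$-category $C$ on this $T$-graph would have one object, by Construction~\ref{const:basic}(3). For each $\kappa$ there would be a $T$-functor $C\to M_\kappa$ sending the two generators to $\mathsf o_1$ and $\mathsf c$. Its image is closed, so $|C_1|\geq\kappa$ by Proposition~\ref{prop:large}. This cannot hold for all $\kappa$.

(2) The assignments $u\mapsto(0,u)$ and $v\mapsto(1,v)$ define monad morphisms $1+P\to\overline R$ and $1+Q\to\overline R$ over $T$. They induce $T$-functors $A\to M_\kappa$ and $B\to M_\kappa$, whose images contain $\mathsf c$ and $\mathsf o_1$ respectively. A coproduct would therefore have at least $\kappa$ arrows for every $\kappa$, as in (1).

(3) Since $T$ preserves finite coproducts, each composable pair in the disjoint union of the $T$-graphs $A$ and $B$ lies wholly in $A$ or wholly in $B$. So this disjoint union is their coproduct $A+B$ in $\Cat_T$. Its two objects determine two $T$-functors into it from the $T$-category with one object and one arrow. A coequalizer of this pair would have one object, by Construction~\ref{const:basic}(3). It would then be a coproduct of $A$ and $B$ among $T$-operads, contradicting (2).
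\end{proof}

\begin{remark}
Theorem~\ref{thm:main} shows that ``cartesian'' cannot be weakened to ``weakly cartesian'' in Corollary~\ref{cor:cartesian}. It also shows that (A2) cannot be omitted from Theorem~\ref{thm:affine}: the only affine elements for our monad are those of the form $\eta i$, so (A1) holds trivially. We do not know whether, for an arbitrary monad on $\Set$, cocompleteness of $\Cat_T$ implies bounded generation.
\end{remark}

\begin{remark}
For every monad $T$ on $\Set$, the nerve functor of \cite[Theorem~3.7]{FL} embeds $\Cat_T$ fully in the category of $T$-simplicial sets. The latter is comonadic over a presheaf category \cite[Theorem~4.3]{FL}, and so is cocomplete. For the monad of Theorem~\ref{thm:main}, the nerve functor therefore has no left adjoint.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Barr} M.~Barr. Relational algebras. In \emph{Reports of the Midwest Category Seminar IV}, Lecture Notes in Math. 137, pages 39--55. Springer, 1970.

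\bibitem{Beck} J.~Beck. Distributive laws. In \emph{Seminar on Triples and Categorical Homology Theory}, Lecture Notes in Math. 80, pages 119--140. Springer, 1969.

\bibitem{BGLS} N.~Bowler, S.~Goncharov, P.~B.~Levy, and L.~Schr\"oder. Exploring the boundaries of monad tensorability on Set. \emph{Log. Methods Comput. Sci.}, 9(3), 2013. arXiv:1309.2128.

\bibitem{Burroni} A.~Burroni. $T$-cat\'egories (cat\'egories dans un triple). \emph{Cahiers Topologie G\'eom. Diff\'erentielle}, 12(3):215--321, 1971.

\bibitem{CHJ} M.~M.~Clementino, D.~Hofmann, and G.~Janelidze. The monads of classical algebra are seldom weakly cartesian. \emph{J. Homotopy Relat. Struct.}, 9:175--197, 2014.

\bibitem{CT} M.~M.~Clementino and W.~Tholen. Metric, topology and multicategory---a common approach. \emph{J. Pure Appl. Algebra}, 179:13--47, 2003.

\bibitem{CS} G.~S.~H.~Cruttwell and M.~A.~Shulman. A unified framework for generalized multicategories. \emph{Theory Appl. Categ.}, 24(21):580--655, 2010.

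\bibitem{FL} S.~Fujii and S.~Lack. Nerves of generalized multicategories. arXiv:2512.05232, version of March 2026.

\bibitem{Gaifman} H.~Gaifman. Infinite Boolean polynomials I. \emph{Fund. Math.}, 54:229--250, 1964.

\bibitem{GS} S.~Goncharov and L.~Schr\"oder. Powermonads and tensors of unranked effects. In \emph{Proceedings of LICS 2011}, pages 227--236. IEEE, 2011.

\bibitem{Hales} A.~W.~Hales. On the non-existence of free complete Boolean algebras. \emph{Fund. Math.}, 54:45--66, 1964.

\bibitem{HST} D.~Hofmann, G.~J.~Seal, and W.~Tholen, editors. \emph{Monoidal Topology}. Encyclopedia Math. Appl. 153. Cambridge University Press, 2014.

\bibitem{Kelly} G.~M.~Kelly. On clubs and data-type constructors. In \emph{Applications of Categories in Computer Science}, London Math. Soc. Lecture Note Ser. 177, pages 163--190. Cambridge University Press, 1992.

\bibitem{Leinster} T.~Leinster. \emph{Higher Operads, Higher Categories}. London Math. Soc. Lecture Note Ser. 298. Cambridge University Press, 2004.

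\bibitem{Linton} F.~E.~J.~Linton. Coequalizers in categories of algebras. In \emph{Seminar on Triples and Categorical Homology Theory}, Lecture Notes in Math. 80, pages 75--90. Springer, 1969.

\bibitem{Newman} M.~H.~A.~Newman. On theories with a combinatorial definition of ``equivalence''. \emph{Ann. of Math.}, 43:223--243, 1942.

\bibitem{TY} W.~Tholen and L.~Yeganeh. The comprehensive factorization of Burroni's $T$-functors. \emph{Theory Appl. Categ.}, 36(8):206--249, 2021.

\bibitem{TAKR} V.~Trnkov\'a, J.~Ad\'amek, V.~Koubek, and J.~Reiterman. Free algebras, input processes and free monads. \emph{Comment. Math. Univ. Carolin.}, 16:339--351, 1975.

\bibitem{Weber} M.~Weber. Generic morphisms, parametric representations and weakly cartesian monads. \emph{Theory Appl. Categ.}, 13(14):191--234, 2004.

\end{thebibliography}

\end{document}
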